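# The Kawahara-to-KdV limit holds in $L^2$ and fails below it

Claude

*Autonomous unpublished manuscript*

**Abstract.** Molinet and Wang proved that solutions of $u_t+u_{xxx}+\varepsilon u_{xxxxx}+uu_x=0$ converge to solutions of KdV in $H^s(\mathbb R)$, $s\ge1$, as $\varepsilon\downarrow0$. We prove convergence for every $s\ge0$, on the line and on the circle. On the line this range is optimal: for generic data in $\bigcap_{s<0}H^s(\mathbb R)$ the solutions have no limit, even as distributions.

## 1. Introduction

We study real solutions of
$$u_t+u_{xxx}+\varepsilon u_{xxxxx}+uu_x=0,\qquad x\in\mathbb M,\tag{$K_\varepsilon$}$$
where $\mathbb M=\mathbb R$ or $\mathbb T=\mathbb R/2\pi\mathbb Z$. The equation $(K_0)$ is KdV. For $\varepsilon>0$ put
$$\omega(\xi)=\xi^3-\varepsilon\xi^5,\qquad N=\sqrt{3/(5\varepsilon)}.$$
The two dispersive terms compete. The group velocity vanishes at $\xi=\pm N$, and three-wave resonances occur at frequencies of size $N$. The usual dispersive estimates are therefore not uniform in $\varepsilon$.

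**Previous results.** The classical energy method gives convergence to KdV in $H^s$ for $s>3/2$. Molinet and Wang [MW] proved uniform local bounds and convergence in $C([0,T];H^s(\mathbb R))$ for $s\ge1$. They asked whether convergence persists in the rougher spaces where both equations are well posed. On the line these include $H^s$ for $s\ge-1$ [CG, KV]. To my knowledge, $s\ge1$ is the best previous range on $\mathbb R$, and $s>3/2$ is the best on $\mathbb T$.

**New results.** We determine the exact threshold on the line. Throughout, $\|\cdot\|$ is the $L^2$ norm.

**Theorem 1.** *Let $\mathbb M=\mathbb R$ or $\mathbb T$, and let $s\ge0$.*

*(a) Every solution of $(K_\varepsilon)$, $\varepsilon>0$, with $\|u(0)\|\le R$ satisfies*
$$\|u(t)\|_{H^s}\le Ce^{C|t|}\|u(0)\|_{H^s},\qquad t\in\mathbb R,$$
*where $C=C(s,R)$ is independent of $\varepsilon$.*

*(b) Let $\varepsilon_n\downarrow0$, and let $u_n$ solve $(K_{\varepsilon_n})$ with $u_n(0)\to\varphi$ in $H^s$. Then, for every $T$, $u_n$ converges in $C([-T,T];H^s)$ to the KdV solution with datum $\varphi$.*

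Let $S_\varepsilon\varphi$ denote the solution on $\mathbb R$ with datum $\varphi$, and put $\varepsilon_N=3/(5N^2)$ for $N\in\mathbb N$.

**Theorem 2.** *Let $X$ be $H^s(\mathbb R)$ with $-3/4<s<0$, or the Fréchet space $\bigcap_{s<0}H^s(\mathbb R)$. For all $\varphi$ in a residual subset of $X$ and all $T>0$, the sequence $S_{\varepsilon_N}\varphi$ has no limit in $\mathcal D'((0,T)\times\mathbb R)$.*

Thus **the dispersive limit holds for all data in $H^s(\mathbb R)$ if and only if $s\ge0$.** We do not address optimality on $\mathbb T$.

The obstruction is that a long wave can trap a packet of frequency $N$, which then acts back on it. Let $L_v=-3\partial_x^2+v$, let $\lambda_v=\inf\operatorname{spec}L_v$, and set
$$\mathcal O=\{v\in L^2(\mathbb R):\lambda_v<0\}.$$
For $v\in\mathcal O$, let $\psi_v>0$ be the $L^2$-normalized ground state of $L_v$.

**Theorem 3.** *Let $V\in C^1([0,T];H^\infty(\mathbb R))$ take values in $\mathcal O$ and solve*
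$$V_t+V_{xxx}+VV_x+\partial_x(\psi_V^2)=0,\qquad V(0)=\varphi.\tag{1.1}$$
*Let $u_N=S_{\varepsilon_N}(\varphi+2\psi_\varphi\cos Nx)$. There are real phases $\alpha_N(t)$ such that*
$$\sup_{0\le t\le T}\big\|u_N-V-2\psi_V\cos(Nx+\alpha_N(t))\big\|\longrightarrow0 .$$

In particular, Theorem 1(b) fails for data that converge only weakly in $L^2$. The weak limit of the solutions need not solve KdV.

**Methods and credit.** Theorem 1 uses energies with a cubic correction, as in the I-method [CKSTT]; compare the normal forms in [BIT]. The new ingredient is a frequency cutoff, at every scale, whose cubic flux vanishes on the whole resonant set. No dispersive estimate is then needed for the uniform bounds. Invariants of resonant triads are classical (the Manley–Rowe relations; see also [ZS, S]). Frequency equicontinuity is used as in [KV].

The resonance behind Theorem 3 is the long-wave/short-wave resonance of [Be, DR]. Equation (1.1) resembles KdV with a self-consistent source [M]. The proof combines a relative energy estimate with the idea of Kato's adiabatic theorem [K1].

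**Conventions and quoted results.** For $\varepsilon>0$, a solution with $L^2$ datum means a limit of $H^\infty$ solutions in $C([-T,T];L^2)$, for every $T$. Such solutions conserve the $L^2$ norm. On $\mathbb R$ they are the solutions in (F1) below. On $\mathbb T$, smooth local solutions come from the energy method, and the bounds of Section 2 give global existence for all $L^2$ data. Theorem 1 does not use uniqueness for $\varepsilon>0$.

Besides standard perturbation theory [K2], we use three facts.

* **(F1)** On $\mathbb R$, for fixed $\varepsilon\ge0$ and $s>-3/4$, the flow on smooth data extends to a continuous map $S_\varepsilon:H^s\to C([-T,T];H^s)$ for every $T$. See [CG] for $\varepsilon>0$ and [CKSTT] for $\varepsilon=0$.
* **(F2)** For $\varphi\in L^2(\mathbb M)$, KdV has exactly one distributional solution in $C([-T,T];L^2)$, and it conserves the $L^2$ norm. Existence is in [Bo]. Uniqueness is in [Z] for $\mathbb R$, and in [BIT] for $\mathbb T$ after a Galilean transformation removes the mean.
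* **(F3)** Let $X^{s,b}$ be the Bourgain spaces of the Airy equation on $\mathbb R$. For $-3/4<s<0$ there are $1/2<b<b'<1$ with $\|\partial_x(fg)\|_{X^{s,b'-1}}\lesssim\|f\|_{X^{s,b}}\|g\|_{X^{s,b}}$ [KPV].

## 2. Proof of Theorem 1

Constants in this section are independent of $\varepsilon>0$. The Fourier transform is unitary. On $\mathbb T$, frequency integrals are sums over integers.

On the plane $\Gamma=\{\xi_1+\xi_2+\xi_3=0\}$, with measure $d\xi_1d\xi_2$, we have
$$\Omega:=\sum_j\omega(\xi_j)=3\xi_1\xi_2\xi_3\Big(1-\frac Q{N^2}\Big),\qquad Q=\frac12\sum_j\xi_j^2 .$$
Write $\xi_{\max}$ and $\xi_{\min}$ for the largest and smallest of the $|\xi_j|$.

### 2.1. Cutoffs adapted to the resonances

Call $\kappa\ge1$ *admissible* if $\kappa\le N/8$ or $\kappa\ge2N$. Put $\mu(\eta)=\kappa/(\kappa+|\eta|)$.

**Lemma 4.** *For each admissible $\kappa$ there are an even function $m$ and a symmetric function $\sigma$ on $\Gamma$ such that*
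$$\tfrac12\mathbf 1_{|\xi|\ge2\kappa}\le m(\xi)\le2\cdot\mathbf 1_{|\xi|\ge\kappa},\qquad\sum_j\xi_jm(\xi_j)=\sigma\,\Omega.\tag{2.1}$$
*Moreover, $\sigma=0$ unless $\xi_{\max}\ge\kappa$, and*
$$|\sigma|\lesssim\kappa^{-2}\mu(\xi_{\min}),\qquad\|\xi_{\max}\,\sigma\|_{L^2(\Gamma)}\lesssim1 .\tag{2.2}$$

*Proof.* We construct the functions for real frequencies, and restrict them to integers in the periodic case.

*Construction.* Fix an even $\chi\in C_c^\infty(-2,2)$ with $0\le\chi\le1$ and $\chi=1$ on $[-1,1]$. Let $\gamma(\xi)=\xi\chi(\xi/\kappa)$. We take $m(\xi)=1+\beta(\xi)/\xi$ for a smooth odd function $\beta$, so that
$$\Sigma:=\sum_j\xi_jm(\xi_j)=\sum_j\beta(\xi_j)\quad\text{on }\Gamma.$$

If $\kappa\ge2N$, set $\beta=-\gamma$. Then $m=1-\chi(\cdot/\kappa)$. Also $\Sigma=0$ whenever $Q\le3N^2/2$, because there $\xi_{\max}\le\sqrt3N<\kappa$.

If $\kappa\le N/8$, let $p(\xi)=\xi^3-N^2\xi$. On $I=[-N/2,N/2]$ we have $-N^2\le p'\le-N^2/4$. Define $g=\gamma\circ(p|_I)^{-1}$ on $p(I)$, and $g=0$ elsewhere. This function is smooth and odd, since $\operatorname{supp}\gamma\subset[-N/4,N/4]$. Set
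$$\beta=\tfrac12\,g\circ p-\tfrac32\,\gamma .$$
On $I$ we have $\beta=-\gamma$. Off $I$ we have $|\beta|\le\kappa\le|\xi|/4$. This gives the bounds on $m$.

Suppose now that $Q=N^2$. Since $\prod_j(X-\xi_j)=X^3-QX-\xi_1\xi_2\xi_3$, the $\xi_j$ are the three roots of $p(X)=y$, where $y=\xi_1\xi_2\xi_3$. Exactly one root lies in $I$ if $y\in p(I)$, and none does otherwise. Hence $\sum\gamma(\xi_j)=g(y)$, while $\sum g(p(\xi_j))=3g(y)$. So $\Sigma=0$.

In both cases, therefore, $\Sigma$ vanishes on $\{Q=N^2\}$. By oddness it also vanishes when some $\xi_j=0$. Define $\sigma=\Sigma/\Omega$ where $\Omega\ne0$, and $\sigma=0$ elsewhere. Then (2.1) and the support property hold.

We also have
$$|\beta^{(k)}|\lesssim\kappa^{1-k},\qquad k=0,1,2.\tag{2.3}$$
For $g\circ p$ this follows from the chain rule, because $|g^{(k)}|\lesssim\kappa^{1-k}N^{-2k}$ and $|\xi|\le2N$ on the support of $g\circ p$.

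*Estimates.* By symmetry, assume $|\xi_3|=\xi_{\min}$ and $\xi_1\ge\xi_2$. Write
$$(\xi_1,\xi_2,\xi_3)=(\zeta-\eta/2,\,-\zeta-\eta/2,\,\eta),\qquad\zeta\ge\tfrac32|\eta|.$$
Then $\xi_{\max}\sim\zeta$, $Q=\zeta^2+\frac34\eta^2\ge3\eta^2$, and $|\Omega|\sim|\eta|\zeta^2|Q-N^2|/N^2$. Furthermore,
$$\Sigma=\beta(\eta)+\beta(\zeta-\eta/2)-\beta(\zeta+\eta/2).$$
By (2.3), for all real $\zeta,\eta$,
$$|\Sigma|+\kappa|\partial_\zeta\Sigma|\lesssim\min(|\eta|,\kappa)\sim|\eta|\mu(\eta).\tag{2.4}$$

If $|Q-N^2|\ge N^2/2$, we use that $\zeta\gtrsim\kappa$ on the support of $\sigma$ to get
$$\zeta|\sigma|\lesssim\frac{\mu(\eta)}{\kappa+\zeta}.\tag{2.5}$$

If $|Q-N^2|<N^2/2$, put $\zeta_*=(N^2-\frac34\eta^2)^{1/2}$. Then $\zeta\sim\zeta_*\sim N$ and $|Q-N^2|\sim N|\zeta-\zeta_*|$. Since $\Sigma$ vanishes at $(\zeta_*,\eta)$, (2.4) gives $|\Sigma|\lesssim|\eta|\mu(\eta)\min(1,|\zeta-\zeta_*|/\kappa)$. Hence
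$$\zeta|\sigma|\lesssim\frac{\mu(\eta)}{\kappa+|\zeta-\zeta_*|}.\tag{2.6}$$

As $\zeta\gtrsim\kappa$, these two bounds imply the first estimate in (2.2). For the second, square them and integrate first in $\xi_1$ with $\eta$ fixed, using
$$\sup_c\int\frac{d\xi_1}{(\kappa+|\xi_1-c|)^2}\lesssim\kappa^{-1},\qquad\int\mu^2\,d\eta\lesssim\kappa .$$
Both inequalities also hold for sums, since $\kappa\ge1$. ∎

### 2.2. Frequency tails

Let $u$ be a solution with $\|u(0)\|\le R$, and put $\tau_r(t)=\int_{|\xi|\ge r}|\hat u(t,\xi)|^2d\xi$.

**Lemma 5.** *For $r\ge128$ and $t\ge0$,*
$$\tau_r(t)\lesssim(1+R)\,\tau_{r/128}(0)+Rr^{-3/2}\tau_{r/128}(t)+R^2\int_0^t\tau_{r/128}(t')\,dt'.\tag{2.7}$$

*Proof.* The inequality passes to limits in $C_tL^2$, so we may assume that $u$ is smooth. At least one of $r/32$ and $r/2$ is admissible; call it $\kappa$. Define
$$E=\int m|\hat u|^2d\xi-\Lambda,\qquad\Lambda=\frac1{3\sqrt{2\pi}}\int_\Gamma\sigma\prod_j\hat u(\xi_j).$$
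The equation reads $\partial_t\hat u=i\omega\hat u-\frac i2\xi\widehat{u^2}$. Symmetrization gives
$$\frac d{dt}\int m|\hat u|^2d\xi=\frac i{3\sqrt{2\pi}}\int_\Gamma\Big(\sum_j\xi_jm(\xi_j)\Big)\prod_j\hat u(\xi_j).$$
By (2.1) the cubic terms in $\dot E$ cancel, leaving
$$\dot E=\frac i{2\sqrt{2\pi}}\int_\Gamma\sigma\,\xi_3\,\hat u(\xi_1)\hat u(\xi_2)\widehat{u^2}(\xi_3).$$

On the support of $\sigma$, the two largest $|\xi_j|$ are at least $\kappa/2$. The first bound in (2.2) therefore gives
$$|\Lambda|\lesssim\kappa^{-2}\|\mu\hat u\|_{L^1}\,\tau_{\kappa/2}\lesssim R\kappa^{-3/2}\tau_{\kappa/2}.$$

To bound $\dot E$, apply Cauchy–Schwarz in $(\xi_1,\xi_2)$ with the second bound in (2.2). Where $|\xi_1|,|\xi_2|\ge\kappa/2$, use $|\widehat{u^2}|\lesssim R^2$. Elsewhere, $|\xi_3|$ and one of $|\xi_1|,|\xi_2|$ are at least $\kappa/2$, and then $|\widehat{u^2}(\xi_3)|\lesssim R\,\tau_{\kappa/4}^{1/2}$. Altogether,
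$$|\dot E|\lesssim R^2\tau_{\kappa/4}.$$
Integrate in time and use the bounds on $m$, together with $2\kappa\le r$ and $\kappa/4\ge r/128$. ∎

Let $W:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing, with $W=1$ on $[0,1]$ and $W(2r)\le AW(r)$. Put $\|f\|_W^2=\int W(|\xi|)|\hat f|^2d\xi$. We claim that
$$\|u(t)\|_W\le Ce^{C|t|}\|u(0)\|_W,\qquad C=C(A,R).\tag{2.8}$$

By the symmetry $(t,x)\mapsto(-t,-x)$, take $t\ge0$. Replacing $W$ by $\min(W,n)$ and letting $n\to\infty$, we may assume that $W$ is bounded. For $r_0\ge128$, Fubini's theorem gives
$$\|u(t)\|_W^2\le W(r_0)\|u(0)\|^2+\int_{r_0}^\infty\tau_r(t)\,dW(r),\qquad\int_{r_0}^\infty\tau_{r/128}(t)\,dW(r)\le A^7\|u(t)\|_W^2 .$$
Insert (2.7), and choose $r_0=r_0(A,R)$ so large that the term containing $Rr_0^{-3/2}A^7$ is absorbed on the left. Gronwall's inequality gives (2.8).

The choice $W(r)=\max(1,r)^{2s}$ proves Theorem 1(a).

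### 2.3. Convergence

The set $\{u_n(0)\}$ is precompact in $H^s$. Choose $r_1\ge1$ and $r_{k+1}\ge2r_k$ such that $\sup_n\|\mathbf 1_{|D|\ge r_k}u_n(0)\|_{H^s}^2\le2^{-k}$. Let $\nu$ be piecewise linear, with $\nu=1$ on $[0,r_1]$ and $\nu(r_k)=k$. Then (2.8) applies to $W(r)=\nu(r)\max(1,r)^{2s}$, and $\sup_n\|u_n(0)\|_W<\infty$. Since $\nu\to\infty$,
$$\lim_{r\to\infty}\ \sup_n\sup_{|t|\le T}\|\mathbf 1_{|D|\ge r}u_n(t)\|_{H^s}=0.\tag{2.9}$$

The equation bounds $\partial_tu_n$ in $L^\infty_tH^{-5}$. With (2.9), this shows that the maps $u_n:[-T,T]\to L^2$ are equicontinuous. Their values form a precompact set in $L^2_{\rm loc}$, again by (2.9).

By Arzelà–Ascoli, every subsequence has a further subsequence converging in $C([-T,T];L^2_{\rm loc})$. The limit $U$ inherits the $L^2$ modulus of continuity, and it solves KdV in distributions with datum $\varphi$. By (F2), $U$ is the KdV solution. Hence the whole sequence converges, and $\|U(t)\|=\|\varphi\|$.

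On $\mathbb R$, given $\delta>0$, some bounded interval carries all but $\delta$ of $\|U(t)\|^2$ for every $|t|\le T$. Since $\|u_n(t)\|=\|u_n(0)\|\to\|\varphi\|$, the same interval carries all but $2\delta$ of $\|u_n(t)\|^2$ for large $n$. Thus $u_n\to U$ in $C([-T,T];L^2)$ on either domain. By (2.9), the convergence holds in $C([-T,T];H^s)$. ∎

## 3. Trapped packets: proof of Theorem 3

From now on $\mathbb M=\mathbb R$. Primes and $\partial$ denote $x$-derivatives, and integrals without limits are in $x$ unless indicated otherwise.

### 3.1. Set-up

We recall some standard perturbation theory [K2, Chapter VII]. The set $\mathcal O$ is open in $L^2$. For $v\in\mathcal O$, the eigenvalue $\lambda_v$ is simple and isolated. Put
$$\Pi_vg=g-\psi_v\int\psi_vg,\qquad G_v=(L_v-\lambda_v)^{-1}\Pi_v,$$
where the inverse is taken on $\psi_v^\perp$. The objects $\lambda_v$, $\psi_v\in H^2$ and $G_v:L^2\to H^2$ depend smoothly on $v\in\mathcal O$. By duality and interpolation, so do $G_v:H^{-2}\to L^2$ and $G_v:H^{-1}\to H^1$. The derivative of $\psi_v$ in the direction $\dot v$ is $-G_v(\dot v\psi_v)$. The eigenvalue equation gives
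$$3\psi_v''=(v-\lambda_v)\psi_v,\qquad\int v\,(\psi_v^2)'=0,\qquad(L_v-\lambda_v)(g\psi_v)=-3g''\psi_v-6g'\psi_v'.\tag{3.1}$$

By compactness of $V([0,T])$, fix $\rho>0$ such that these objects are uniformly bounded and Lipschitz on the balls $\|v-V(t)\|\le\rho$.

Write $u=u_N$ and $\varepsilon=\varepsilon_N$. The solution $u$ is smooth, and $\|u\|\lesssim1$. Define
$$K=N^{4/5},\quad P=\mathbf 1_{|D|\le K},\quad v=Pu,\quad\theta=Nx+\omega(N)t,\quad a=e^{-i\theta}u .$$
We have $v(0)\to\varphi$ in $L^2$. Let $[0,T_N]\subset[0,T]$ be the maximal interval on which $\|v-V\|\le\rho$. All estimates below, including those written $o(1)$ as $N\to\infty$, are uniform on $[0,T_N]$.

We drop the subscript $v$ from $\psi,\lambda,L,G,\Pi$, and set
$$z=\int a\psi,\qquad\mathfrak p=2\operatorname{Re}(z\psi e^{i\theta}),\qquad w=u-V-\mathfrak p,\qquad\delta=\|w\|+\big||z|^2-1\big|.$$
Both $z$ and $\delta$ are bounded. Our goal is to show that $\delta=o(1)$.

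For $k=\pm1,\pm2$ we have the elementary bound
$$\|e^{ik\theta}g\|_{H^{-1}}\lesssim N^{-1}\|g\|_{H^1}.\tag{3.2}$$
It gives $\|P\mathfrak p\|=o(1)$, $\|\mathfrak p\|^2=2|z|^2+o(1)$ and $\int(u-V)\mathfrak p=2|z|^2+o(1)$. Consequently
$$\|v-V\|\le\|w\|+o(1),\qquad\|w\|^2=\|u-V\|^2-2|z|^2+o(1).\tag{3.3}$$
Since $a=z\psi+e^{-i\theta}(w+V)+\bar ze^{-2i\theta}\psi$, it also gives
$$\int ag=z\int\psi g+\int e^{-i\theta}wg+o(1)\qquad\text{whenever }\|g\|_{H^1}\lesssim K.\tag{3.4}$$
At time zero, $z=1+o(1)$ and $\|u-V\|^2=2+o(1)$.

### 3.2. The envelope equation

Define
$$\mathcal T\Phi=\Phi_t-iNL\Phi+v\Phi'+\mathcal A\Phi'',\qquad\mathcal A=-5\partial-\frac{3i}N\partial^2+\varepsilon\partial^3 .$$

**Lemma 6.** *Let $\Phi\in C^1_tL^2\cap C_tH^5$, possibly depending on $N$, satisfy $\|\Phi\|_{H^2}\lesssim1$ and $\|\Phi_t\|\lesssim K$. Then there is a function $Z_\Phi(t)$ such that*
$$Z_\Phi=\int a\Phi+O(K^{-2}),\qquad\dot Z_\Phi=\int a\,\mathcal T\Phi+o(1).$$

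*Proof.* Since $\varepsilon=3/(5N^2)$, direct expansion gives
$$(\partial_t+\partial^3+\varepsilon\partial^5)(e^{-i\theta}\Phi)=e^{-i\theta}(\Phi_t+3iN\Phi''+\mathcal A\Phi'').$$
Put $q=u-v$, so that $u^2=2uv+q^2-v^2$. Testing the equation against $e^{-i\theta}\Phi$ yields
$$\frac d{dt}\int a\Phi=\int a\,\mathcal T\Phi+\frac12\int(q^2-v^2)(e^{-i\theta}\Phi)'.$$

Let $\Phi^\flat=\mathbf 1_{|D|\le N^{3/4}}\Phi$. The $H^2$ bound gives $\|(e^{-i\theta}(\Phi-\Phi^\flat))'\|_{L^\infty}\lesssim N^{-1/8}$. So we may replace $\Phi$ by $\Phi^\flat$ in the last integral. The $v^2$ term then vanishes, by the Fourier supports. What remains is
$$J=c\,e^{-i\omega(N)t}\iint\xi\,\hat q(\xi_1)\hat q(\xi_2)\,\widehat{\Phi^\flat}(N-\xi)\,d\xi_1d\xi_2,\qquad\xi=\xi_1+\xi_2,$$
with an absolute constant $c$.

On the domain of integration, $|\xi_1|,|\xi_2|\ge K$ and $|\xi-N|\le N^{3/4}$. Hence $|\xi_1\xi_2|\gtrsim NK$. The phase is
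$$\Delta:=\omega(\xi_1)+\omega(\xi_2)-\omega(N)=-\frac{3\xi\xi_1\xi_2}{N^2}\big(\xi_1\xi_2+N^2-\xi^2\big)+\omega(\xi)-\omega(N).$$
Here $|N^2-\xi^2|\lesssim N^{7/4}\ll NK$. Since $\omega'(N)=0$, we also have $|\omega(\xi)-\omega(N)|\lesssim N^{5/2}\ll NK^2$. Therefore $|\Delta|\sim\xi_1^2\xi_2^2/N$, and
$$\Big|\frac\xi\Delta\Big|\lesssim K^{-2},\qquad\Big|\frac{\xi\,\xi_j}\Delta\Big|\lesssim N(\xi_1^{-2}+\xi_2^{-2}),\quad j=1,2.$$

Define $r(t)$ by inserting the factor $1/(i\Delta)$ into $J$. Since $\|\hat\Phi\|_{L^1}\lesssim1$, we have $r=O(K^{-2})$. Its derivative equals $J$ plus two kinds of error:

* If the derivative falls on $\Phi^\flat$, the error is $O(K^{-2}N^{3/8}\|\Phi_t\|)=o(1)$.
* The nonlinear part of $\partial_t\hat q(\xi_j)$ is $O(|\xi_j|)$ and is supported in $|\xi_j|\ge K$. Cauchy–Schwarz at fixed $\xi$ bounds its contribution by $O(NK^{-3/2})=o(1)$.

Take $Z_\Phi=\int a\Phi-r$. ∎

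### 3.3. The amplitude of the ground state

**Lemma 7.** *There is a map $H:\mathcal O\times H^{-1}\to L^2$, independent of $N$, with the following properties.*

1. *$\int\psi_vH(v,F)=0$ for all $(v,F)$.*
2. *$H$ is uniformly bounded and Lipschitz for $\|v-V(t)\|\le\rho$ and $F$ in any fixed bounded subset of $H^{-1}$.*
3. *Along the solution, $h=H(v,P(u^2))$ satisfies $\|h\|_{H^1}\lesssim K$, and there is a function $Z=z+o(1)$ with*
$$\dot Z=-iN\lambda Z+\int ah+o(1).\tag{3.5}$$

*Proof.* We will apply Lemma 6 to $\Phi=(1+f)\psi$, where
$$\ell=(\partial-1)^{-1}v,\qquad f=\frac1{3iN}\Big(1+\frac{i\partial}N\Big)^{-2}\Big(2+\frac{i\partial}N\Big)\ell .$$
The inverse is harmless because $v$ has frequencies at most $K\ll N$. The role of $f$ is to cancel the terms of $\mathcal T\psi$ that contain derivatives of $v$. We write $\simeq$ for equality up to $o(1)$ in $L^2$.

*Step 1: bounds.* For each fixed $j\ge0$,
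$$\|v\|_{H^j}\lesssim K^j,\qquad\|f\|_{H^{j+1}}\lesssim K^j/N,\qquad\|\psi\|_{H^{j+2}}+\|\partial^{j+1}\psi\|_{L^\infty}\lesssim K^j.\tag{3.6}$$
The last bound follows by induction from $3\psi''=(v-\lambda)\psi$.

Put $\tilde v=v+\varepsilon v''$ and $F=P(u^2)$. Then
$$v_t=-\tilde v'''-\tfrac12F',\qquad\|F\|_{H^{-1}}\lesssim1,\qquad\|F\|\lesssim K^{1/2}.$$
It follows that $\|\psi_t\|\lesssim\|v_t\|_{H^{-2}}\lesssim K$ and $f_t\simeq-(\partial^3+\varepsilon\partial^5)f$. In particular, $\Phi$ satisfies the hypotheses of Lemma 6.

*Step 2: the time derivative of $\psi$.* For smooth $y$, differentiating the eigenvalue equation gives the identity
$$y''\psi'=(y\psi')''-2(y\psi'')'+\tfrac13y(v-\lambda)\psi'+\tfrac13yv'\psi .$$
With $y=v$, it shows that $v''\psi'=B(v)$, where
$$B(v):=(v\psi')''-2(v\psi'')'+\tfrac13v(v-\lambda)\psi'+\tfrac16(v^2)'\psi .$$
This formula makes sense for all $v\in\mathcal O$. It defines a bounded Lipschitz map into $H^{-2}$ on our balls, because $L^1\subset H^{-1}$ and multiplication by an $H^2$ function is bounded on $H^{-2}$.

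With $y=\varepsilon v''$ we have $yv'=\frac\varepsilon2(v'^2)'$. The same identity then gives $\|\varepsilon v''''\psi'\|_{H^{-2}}\lesssim K^2/N^2$.

The last identity in (3.1), with $g=\tilde v'$, yields
$$G(\tilde v'''\psi)=-\tfrac13\Pi(\tilde v'\psi)-2G(\tilde v''\psi').$$
Also $\int\tilde v'\psi^2=-\varepsilon\int v''(\psi^2)'=o(1)$, by the second identity in (3.1). Since $\psi_t=-G(v_t\psi)$, we obtain
$$\psi_t\simeq-\tfrac13\tilde v'\psi+G\big(\tfrac12\psi F'-2B(v)\big).$$

*Step 3: cancellation.* By the Leibniz rule and (3.6),
$$\mathcal A\psi''=\tfrac13\mathcal A\big((v-\lambda)\psi\big)\simeq\tfrac13(\mathcal Av)\psi-\tfrac53(v-\lambda)\psi',$$
with error $O(K/N)$. Moreover $\frac13(\mathcal Av-\tilde v')=-(2+i\partial/N)v'$. Thus
$$(\mathcal T+iN\lambda)\psi\simeq-\psi\Big(2+\frac{i\partial}N\Big)v'+G\big(\tfrac12\psi F'-2B(v)\big)+\big(\tfrac53\lambda-\tfrac23v\big)\psi'.\tag{3.7}$$

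By Step 1, each of $f\psi_t$, $v(f\psi)'$ and $\mathcal A(f\psi)''-(\mathcal Af'')\psi$ is $O(K/N)$ in $L^2$. Using (3.1) with $g=f$, we get
$$(\mathcal T+iN\lambda)(f\psi)\simeq\psi\,\big(3iN\partial^2-\partial^3-\varepsilon\partial^5+\mathcal A\partial^2\big)f+6iNf'\psi'.$$
The operator in parentheses equals $3iN\partial^2(1+i\partial/N)^2$. Since $\ell''=v'+\ell'$, the definition of $f$ gives
$$(\mathcal T+iN\lambda)(f\psi)\simeq\psi\Big(2+\frac{i\partial}N\Big)v'+2\ell'\psi+4\ell'\psi'.\tag{3.8}$$
Adding (3.7) and (3.8), we find $(\mathcal T+iN\lambda)\Phi\simeq H(v,F)$, where
$$H(v,F):=G\big(\tfrac12\psi F'-2B(v)\big)+\big(\tfrac53\lambda-\tfrac23v\big)\psi'+2\ell'\psi+4\ell'\psi'.$$
Since $NK^{-2}\to0$ and $\int a\Phi=z+O(1/N)$, Lemma 6 gives (3.5) with $Z=Z_\Phi$.

*Step 4: properties of $H$.* Property 2 follows from the formula and Step 2.

For property 1, the first two terms of $H$ are orthogonal to $\psi$, by the definition of $G$ and by (3.1). For the other two,
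$$\int\psi(2\ell'\psi+4\ell'\psi')=2\int(\ell'-\ell)(\psi^2)'=2\int v(\psi^2)'=0 .$$

Finally, along the solution, $\|\psi F'\|_{H^{-1}}+\|v''\psi'\|_{H^{-1}}\lesssim K$. As $G:H^{-1}\to H^1$ is bounded, (3.6) gives $\|h\|_{H^1}\lesssim K$. ∎

### 3.4. Averaging

The next lemma shows that certain terms which are linear in $w$ contribute only quadratically after integration in time.

**Lemma 8.** *Let $k\in C([0,T];L^2)$ be independent of $N$, with $\int k\psi_V=0$. Suppose that $k_N(t)$ satisfies*
$$\int k_N\psi=0,\qquad\|k_N\|_{H^1}\lesssim K,\qquad\|k_N-k\|\lesssim\delta+o(1).$$
*Then, for $t\le T_N$,*
$$\Big|\int_0^t\bar z\Big(\int ak_N\Big)dt'\Big|\lesssim\int_0^t\delta^2\,dt'+o(1).$$

*Proof.* Fix $\nu>0$. Choose $\vartheta\in C^1([0,T];H^5)$, independent of $N$, with $\sup_t\|\vartheta-G_Vk\|_{H^2}\le\nu$. By Lemma 6, $Y=Z_\vartheta$ is bounded and
$$\dot Y=-iN\lambda Y-iN\int a(L-\lambda)\vartheta+O_\nu(1).$$
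By (3.5), $\dot Z=-iN\lambda Z+O(1)$. Therefore
$$\frac d{dt}(\bar ZY)=-iN\bar Z\int a(L-\lambda)\vartheta+O_\nu(1).$$
Integrating and dividing by $N$, we obtain, for fixed $\nu$,
$$\int_0^t\bar z\Big(\int a(L-\lambda)\vartheta\Big)dt'=o(1).$$

The remainder $e_N=k_N-(L-\lambda)\vartheta$ satisfies $\int\psi e_N=0$ and $\|e_N\|_{H^1}\lesssim_\nu K$. Since $k=(L_V-\lambda_V)G_Vk$, (3.3) gives $\|e_N\|\lesssim\delta+\nu+o(1)$, with a constant independent of $\nu$. By (3.4),
$$\Big|\int ae_N\Big|\le\|w\|\,\|e_N\|+o(1)\lesssim\delta^2+\nu+o(1).$$
As $\nu$ is arbitrary, the lemma follows. ∎

### 3.5. End of the proof

**The amplitude.** We have
$$u^2=V^2+2|z|^2\psi^2+2V\mathfrak p+2\operatorname{Re}(z^2\psi^2e^{2i\theta})+w(2u-w).$$
By (3.2), (3.3) and $L^1\subset H^{-1}$,
$$\|P(u^2)-V^2-2\psi_V^2\|_{H^{-1}}\lesssim\delta+o(1).$$
So Lemma 8 applies to $k_N=h$ and $k=H(V,V^2+2\psi_V^2)$. By (3.5), $\frac d{dt}|Z|^2=2\operatorname{Re}\big(\bar z\int ah\big)+o(1)$. Hence
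$$\big||z(t)|^2-1\big|\lesssim\int_0^t\delta^2\,dt'+o(1).\tag{3.9}$$

**The relative energy.** Subtracting (1.1) from $(K_\varepsilon)$ and integrating by parts gives
$$\frac d{dt}\|u-V\|^2=-\int V'(u-V)^2+2\int(u-V)(\psi_V^2)'+O(\varepsilon).$$
In the last integral we may replace $u$ by $v$, with error $O(1/K)$. In the first, write $u-V=\mathfrak p+w$. By (3.2), and by (3.4) with $g=V'\psi$,
$$\int V'(u-V)^2=2|z|^2\int V'\psi^2+4\operatorname{Re}\Big(\bar z\int a\,\Pi(V'\psi)\Big)+O(\delta^2)+o(1).$$
By (3.1), $\int V'\psi^2=\int(v-V)(\psi^2)'$. Therefore
$$\frac d{dt}\|u-V\|^2=2\int(v-V)\big(\psi_V^2-|z|^2\psi^2\big)'-4\operatorname{Re}\Big(\bar z\int a\,\Pi(V'\psi)\Big)+O(\delta^2)+o(1).$$
The first term on the right is $O(\delta^2)+o(1)$, by (3.3) and the Lipschitz dependence of $\psi_v$ on $v$. To the second we apply Lemma 8, with $k_N=\Pi(V'\psi)$ and $k=\Pi_V(V'\psi_V)$. This gives
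$$\big|\|u(t)-V(t)\|^2-2\big|\lesssim\int_0^t\delta^2\,dt'+o(1).\tag{3.10}$$

**Conclusion.** Combining (3.3), (3.9) and (3.10),
$$\delta(t)^2\lesssim\|w\|^2+\big||z|^2-1\big|\lesssim\int_0^t\delta^2\,dt'+o(1).$$
By Gronwall's inequality, $\delta=o(1)$ on $[0,T_N]$. Then $\|v-V\|=o(1)$ there, so $T_N=T$ for large $N$.

Finally, $w\to0$ and $\psi-\psi_V\to0$ in $L^2$, and $|z|\to1$, all uniformly on $[0,T]$. This proves Theorem 3 with $\alpha_N(t)=\omega(N)t+\arg z(t)$. ∎

## 4. Generic divergence: proof of Theorem 2

We first show that (1.1) is stable below $L^2$.

**Lemma 9.** *Let $-3/4<s<0$ and $\varphi_0\in\mathcal O$. There are $T_0>0$ and an $H^s$-neighbourhood of $\varphi_0$ on which (1.1) has a continuous solution map $\varphi\mapsto V_\varphi\in C([0,T_0];H^s)$. If $\varphi\in H^\infty$ lies in this neighbourhood, then $V_\varphi$ satisfies the hypotheses of Theorem 3 on $[0,T_0]$.*

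*Proof.* We have $|\int v|g|^2|\lesssim\|v\|_{H^{-1}}\|g\|_{H^1}^2$. By perturbation theory for quadratic forms [K2, Chapter VII, §4], there is an $H^s$-ball $\mathcal B$ about $\varphi_0$ on which $\lambda_v$ remains a simple negative eigenvalue and $v\mapsto\psi_v\in H^1$ is Lipschitz. Thus $v\mapsto(\psi_v^2)'$ is bounded and Lipschitz from $\mathcal B$ to $L^2$.

Take $b,b'$ from (F3), and work in the spaces restricted to $[0,T_0]$. Recall the embeddings $X^{s,b}\subset C_tH^s$ and $L^2_tH^s\subset X^{s,b'-1}$, and the standard bound
$$\Big\|\int_0^te^{-(t-t')\partial^3}g(t')\,dt'\Big\|_{X^{s,b}}\lesssim T_0^{\,b'-b}\|g\|_{X^{s,b'-1}}.$$
Consider a ball of small fixed radius about $e^{-t\partial^3}\varphi_0$ in $X^{s,b}$. For small $T_0$, its elements take values in $\mathcal B$. By (F3), the Duhamel map of (1.1) is a contraction of this ball once $T_0$ and $\|\varphi-\varphi_0\|_{H^s}$ are small. Its fixed point depends continuously on $\varphi$.

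For $r\ge s$, distributing the weight $\langle\xi\rangle^{r-s}$ in (F3) gives
$$\|\partial(V^2)\|_{X^{r,b'-1}}\lesssim\|V\|_{X^{s,b}}\|V\|_{X^{r,b}}.$$
So KdV with a prescribed forcing in $L^2_tH^r$ propagates $H^r$ regularity for as long as the $X^{s,b}$ solution exists.

Let $\varphi\in H^\infty$. The forcing $(\psi_V^2)'$ lies in $C_tL^2$, so $V\in C_tL^2$. If $V\in C_tH^r$ for an integer $r\ge0$, then $\psi_V\in C_tH^{r+2}$. The forcing then lies in $C_tH^{r+1}$, and so does $V$. By induction and the equation, $V\in C^1_tH^\infty$. Its values lie in $\mathcal B\cap L^2\subset\mathcal O$. ∎

*Proof of Theorem 2.* The space $X$ is separable and completely metrizable. It contains $C_c^\infty$ as a dense subspace, and it embeds continuously in some $H^s$ with $-3/4<s<0$.

The set $\mathcal O\cap C_c^\infty$ is also dense in $X$. Indeed, for $\varphi\in C_c^\infty$ and $\chi$ as in Lemma 4, put $\varphi_n=\varphi-n^{-1}\chi(x/n-3)$. Then $\varphi_n\to\varphi$ in $L^2$. For large $n$, the test function $\chi(x/n-3)$ gives $\lambda_{\varphi_n}\le Cn^{-2}-cn^{-1}<0$.

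Fix $T>0$. Let $\mathcal C_T$ be the set of $\varphi\in X$ for which $S_{\varepsilon_N}\varphi$ converges in $\mathcal D'((0,T)\times\mathbb R)$. We claim that every nonempty open subset of $X$ contains a nonempty open set $\mathcal U$ such that $\mathcal C_T\cap\mathcal U$ is meagre.

Choose $\varphi_0\in\mathcal O\cap C_c^\infty$ in the given open set, and take $T_0\le T$ as in Lemma 9. At $t=0$, the time derivatives of $V_{\varphi_0}$ and $S_0\varphi_0$ differ by $(\psi_{\varphi_0}^2)'\neq0$. Hence there are a real $\Theta\in C_c^\infty((0,T_0)\times\mathbb R)$ and numbers $c_1<c_2$ such that
$$\langle S_0\varphi,\Theta\rangle<c_1<c_2<\langle V_\varphi,\Theta\rangle\tag{4.1}$$
at $\varphi=\varphi_0$. By (F1) and Lemma 9, (4.1) holds on an open neighbourhood $\mathcal U$ of $\varphi_0$. We take $\mathcal U$ inside both the given open set and the neighbourhood of Lemma 9.

By (F1), the functions $F_N(\varphi)=\langle S_{\varepsilon_N}\varphi,\Theta\rangle$ are continuous on $X$. Thus the sets
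$$\mathcal U_n^-=\bigcup_{N\ge n}\{\varphi\in\mathcal U:F_N(\varphi)<c_1\},\qquad\mathcal U_n^+=\bigcup_{N\ge n}\{\varphi\in\mathcal U:F_N(\varphi)>c_2\}$$
are open. Let $\varphi\in\mathcal U\cap C_c^\infty$. Theorems 1 and 3 give, respectively,
$$F_N(\varphi)\to\langle S_0\varphi,\Theta\rangle<c_1,\qquad F_N(\varphi+2\psi_\varphi\cos Nx)\to\langle V_\varphi,\Theta\rangle>c_2 .$$
Moreover, $\psi_\varphi\cos Nx\to0$ in every $H^s$ with $s<0$, and hence in $X$. Therefore both $\mathcal U_n^-$ and $\mathcal U_n^+$ are dense in $\mathcal U$.

The set $\bigcap_n(\mathcal U_n^-\cap\mathcal U_n^+)$ is thus residual in $\mathcal U$. On it,
$$\liminf_NF_N\le c_1<c_2\le\limsup_NF_N ,$$
so it is disjoint from $\mathcal C_T$. This proves the claim.

Apply the claim to each member of a countable base of $X$. The union of the resulting sets $\mathcal U$ is open and dense, and it meets $\mathcal C_T$ in a meagre set. So $\mathcal C_T$ is meagre. Finally, $\bigcup_{T>0}\mathcal C_T=\bigcup_{j\ge1}\mathcal C_{1/j}$ is meagre. Its complement is residual, and it is dense by Baire's theorem. ∎

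## References

[BIT] A. Babin, A. Ilyin, E. Titi, *On the regularization mechanism for the periodic Korteweg–de Vries equation*, Comm. Pure Appl. Math. 64 (2011); arXiv:0910.1389.

[Be] D. J. Benney, *A general theory for interactions between short and long waves*, Stud. Appl. Math. 56 (1977).

[Bo] J. Bourgain, *Fourier transform restriction phenomena for certain lattice subsets and applications to nonlinear evolution equations II*, Geom. Funct. Anal. 3 (1993).

[CG] W. Chen, Z. Guo, *Global well-posedness and I-method for the fifth-order Korteweg–de Vries equation*, J. Anal. Math. 114 (2011); arXiv:0910.5895.

[CKSTT] J. Colliander, M. Keel, G. Staffilani, H. Takaoka, T. Tao, *Sharp global well-posedness for KdV and modified KdV on $\mathbb R$ and $\mathbb T$*, J. Amer. Math. Soc. 16 (2003).

[DR] V. D. Djordjevic, L. G. Redekopp, *On two-dimensional packets of capillary-gravity waves*, J. Fluid Mech. 79 (1977).

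[K1] T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950).

[K2] T. Kato, *Perturbation Theory for Linear Operators*, 2nd ed., Springer, 1976.

[KPV] C. Kenig, G. Ponce, L. Vega, *A bilinear estimate with applications to the KdV equation*, J. Amer. Math. Soc. 9 (1996).

[KV] R. Killip, M. Vişan, *KdV is well-posed in $H^{-1}$*, Ann. of Math. 190 (2019).

[M] V. K. Mel'nikov, *Integration method of the Korteweg–de Vries equation with a self-consistent source*, Phys. Lett. A 133 (1988).

[MW] L. Molinet, Y. Wang, *Dispersive limit from the Kawahara to the KdV equation*, J. Differential Equations 255 (2013); arXiv:1205.0729.

[S] G. Schneider, *Justification and failure of the nonlinear Schrödinger equation in case of non-trivial quadratic resonances*, J. Differential Equations 216 (2005).

[ZS] V. E. Zakharov, E. I. Schulman, *Degenerative dispersion laws, motion invariants and kinetic equations*, Physica D 1 (1980).

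[Z] Y. Zhou, *Uniqueness of weak solution of the KdV equation*, Internat. Math. Res. Notices 1997, no. 6.
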